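\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\gp}{\mathrm{gp}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\bL}{\overline{\mathbb{L}}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

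\title{Derived enhancements of log-\'etale and log-smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sagave, Sch\"urg and Vezzosi showed that derived log-\'etale and
log-smooth maps have log-\'etale and log-smooth truncations. We prove
the converse for finitely presented maps with integral target, with an
optimal bound on the amplitude of the cotangent complex. The converse
globalizes for log-\'etale maps, but not for log-smooth ones.
\end{abstract}
\maketitle

\section{Introduction}
A derived version of logarithmic geometry should account for all the
smooth and \'etale maps of the classical theory. Without log structures
this is automatic, since a smooth map of rings is also smooth as a map
of simplicial rings. With log structures it is not.

Sagave, Sch\"urg and Vezzosi \cite{SSV} call a map $(A,M)\to(B,N)$ of
log simplicial rings \emph{derived formally log-smooth} if its log
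cotangent complex is projective, and \emph{derived log-smooth} if
moreover $A\to B$ is homotopically finitely presented. For the \'etale
notions the complex is required to vanish. Their comparison theorems
\cite[Theorems 5.6 and 6.4]{SSV} say that these conditions imply
log-smoothness and log-\'etaleness on $\pi_0$, in the sense of Kato's
lifting properties \cite{Kato}. The \'etale case is stated under the
hypothesis that $\pi_0M\to\pi_0N$ is finitely presented.

A classical log-smooth map can fail to be derived log-smooth for two
reasons. First, its log cotangent complex can have higher homology
\cite[Example 4.9]{BLPO}. Second, its underlying map of rings need not
be homotopically finitely presented. By Avramov's theorem \cite{Avr},
this already happens for every toric variety that is not a local
complete intersection. The right converse question is therefore whether
each classical log-smooth map is the \emph{truncation} of a derived
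log-smooth one.

The earlier results known to us concern the first difficulty. It does
not arise for integral morphisms, by work of Olsson \cite[\S8]{Ols} and
of Binda, Lundemo, Park and {\O}stv{\ae}r \cite[\S4]{BLPO}. For fine log
schemes one can avoid it locally by deriving the tensor product in a
chart, and the derived versions of Olsson's stack of log structures due
to Pridham \cite{Pri} and Zhang \cite{Zha} give an intrinsic form of
this procedure. However, it leaves a toric variety unchanged, so it does
not produce derived log-smooth maps in the sense of \cite{SSV}.

In Sections 2 to 4 we determine the truncations of derived formally
log-smooth and log-\'etale maps, with no finiteness or integrality
hypothesis. They are exactly the maps having the lifting property for
all log thickenings, integral or not (Theorem~\ref{thm:formal}).

In Section 5 we prove the main result, Theorem~\ref{thm:main}. Over an
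arbitrary log simplicial ring $(A,M)$, \emph{a finitely presented
discrete log algebra with integral monoid is log-smooth, or log-\'etale,
if and only if it is the truncation of a derived log-smooth, or derived
log-\'etale, algebra $(B,N)$}. The morphism of monoids need not be
integral. For non-integral monoids the same holds with the stronger
lifting property. Moreover, $\IL_{B/A}$ can be taken to have
Tor-amplitude in $[0,2]$. Examples show that the bound $2$ is optimal
and that finite presentation of the ring alone would not suffice.

In Sections 6 and 7 we consider log schemes that are not affine. Every
log-\'etale log scheme is the truncation of a derived log stack with a
derived log-\'etale atlas (Theorem~\ref{thm:stack}). For log-smooth log
schemes even the formal converse fails. It holds when the coherent
cohomological dimension is at most $2$ (Theorem~\ref{thm:schemes}), and
we give a counterexample of cohomological dimension $3$
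(Theorem~\ref{thm:example}).

\subsection*{Notations}
Rings and monoids are commutative, and complexes are graded
homologically. Limits, colimits, quotients by groups, tensor products
and logifications are homotopical unless they are called ordinary. We
fix a log simplicial ring $(A,M)$. A \emph{(pre-)log algebra} is a
(pre-)log simplicial ring under $(A,M)$, and its \emph{truncation} is
$\pi_0(B,N)=(\pi_0B,\pi_0N)$. Thus discrete log algebras are ordinary
log rings under $\pi_0(A,M)$. The letter $k$ denotes a field.

\section{Logarithmic simplicial rings}
A pre-log simplicial ring $(B,N,\alpha)$ is log if
$\alpha^{-1}(B^\times)\to B^\times$ is a weak equivalence. The log
objects are the local objects of a Bousfield localization
\cite[Theorem 3.13]{SSV}, so they are closed under limits. Truncation is
left adjoint to the inclusion of discrete objects, and it turns the
logification $(B,N^a)$ into the ordinary one.

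\begin{lemma}\label{lem:strict}
Let $(B',N')\to(B,N)$ be a map of log simplicial rings such that
$\pi_0B'\to\pi_0B$ is surjective with nilpotent kernel. It is strict if
and only if $N'/B'^\times\to N/B^\times$ is an equivalence.
\end{lemma}
\begin{proof}
Since $B'\to B$ detects units, the log structure induced on $B$ is
$N'\sqcup_{B'^\times}B^\times$. Its map to $N$ is
$B^\times$-equivariant, so it is an equivalence exactly when it is one
on homotopy orbits.
\end{proof}

\subsection{The log cotangent complex}
The complex $\IL_{(B,N)/(A,M)}$ is obtained by taking log differentials
degreewise in a cofibrant model. It corepresents log derivations,
commutes with filtered colimits, and satisfies transitivity and base
change \cite[\S4]{SSV}.

Derivations of $(B,N)$ with values in $J$ are maps to the log ring
$(B\oplus J,N^a\times J)$ over $(B,N^a)$. Hence logification does not
change the log cotangent complex. In particular, that of a strict map is
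the cotangent complex of the underlying rings. In general,
\cite[Theorem 4.11]{SSV} gives a cofiber sequence
\begin{equation}\label{eq:rognes}
\IL_{B/A}\longrightarrow\IL_{(B,N)/(A,M)}\longrightarrow\cofib(\psi),
\end{equation}
where $\psi\colon B\otimes_{\IZ[N]}\IL_{\IZ[N]/\IZ[M]}\to
B\otimes(N^\gp/M^\gp)$ is given degreewise by
$dn\mapsto\alpha(n)\otimes n$.

For a pre-log algebra $(B,N)$ we put
\[
\bL(B,N)=\pi_0B\otimes_B\IL_{(B,N)/(A,M)},\qquad
H_i(B,N)=\pi_i\bL(B,N).
\]
The module $H_0(B,N)$ is the module of log differentials of the
truncation. Recall that a connective $B$-module is zero, projective, or
perfect of Tor-amplitude in $[0,d]$ if and only if its base change to
$\pi_0B$ is. So a log algebra is derived formally log-smooth exactly
when $H_0$ is projective and $H_i=0$ for $i>0$. It is derived formally
log-\'etale when all $H_i$ vanish.

We will use two results of Lurie on simplicial rings.

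\begin{proposition}\label{prop:lurie}
Let $\varphi\colon B'\to B$ be a map of simplicial rings.
\begin{enumerate}[(i)]
\item \cite[Proposition 25.3.6.1]{SAG} If the fiber of $\varphi$ is
$n$-connective with $n\ge1$, then the Hurewicz map
$B\otimes_{B'}\cofib(\varphi)\to\IL_{B/B'}$ has $(n+3)$-connective
fiber.
\item \cite[Proposition 3.2.18]{DAG} The map $\varphi$ is homotopically
finitely presented if and only if $\pi_0\varphi$ is finitely presented
and $\IL_{B/B'}$ is perfect.
\end{enumerate}
\end{proposition}

\subsection{Cells}
The projective pre-log model structure \cite[Proposition 3.3]{SSV} has
two generating cofibrations for each inclusion
$\partial\Delta^d\to\Delta^d$. One comes from the free ring functor. The
other comes from $K\mapsto(\IZ[FK],FK)$, where $F$ is the free monoid
functor. A pushout $(C,O)\to(C',O')$ of either one is said to
\emph{attach a $d$-cell}. By left properness it is a homotopy pushout.
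It does not change simplicial degrees below $d$, and the degreewise
description of differentials gives, for both kinds of cells,
\begin{equation}\label{eq:cell}
\IL_{(C',O')/(C,O)}\simeq C'[d]\qquad\text{and}\qquad
\IL_{C'/C}\simeq C'[d].
\end{equation}

\begin{construction}\label{con:kill}
Let $d\ge2$ and let $(C,O)$ be a pre-log algebra. Choose a model in
which $C$ and $O$ are Kan complexes, and attach a $d$-cell along every
map from $\partial\Delta^d$ to $C$ or to $O$. The $(d-1)$-skeleta are
unchanged. Hence, at every base point, $\pi_i$ is unchanged for
$i\le d-2$ and the map on $\pi_{d-1}$ is surjective. That map is also
trivial, so $\pi_{d-1}$ of the new ring and of the new monoid vanish.
\end{construction}

\section{Log-derivations and square zero extensions}
Let $(B,N)$ be a log algebra, $J$ a connective $B$-module, and
$\eta\colon\IL_{(B,N)/(A,M)}\to J[1]$ a map. As in
\cite[Definition 4.13]{SSV}, let $(B^\eta,N^\eta)$ be the fiber product
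of the two sections $(B,N)\to(B\oplus J[1],N\times J[1])$ given by
$\eta$ and by zero. The following lemma is known; see \cite{Lun} for
more general results.

\begin{lemma}\label{lem:extension}
The projection $(B^\eta,N^\eta)\to(B,N)$ is a strict map of log
algebras. The maps $B^\eta\to B$ and $(B^\eta)^\times\to B^\times$ have
fiber $J$, and $N\simeq N^\eta/J$.
\end{lemma}
\begin{proof}
The fiber product is a limit of log algebras. The objects $B^\eta$,
$N^\eta$ and $(B^\eta)^\times$ are the fibers of the maps from $B$, $N$
and $B^\times$ to $J[1]$ given by $\eta$. As $J[1]$ is connected, we get
$N^\eta/J\simeq N$ and $(B^\eta)^\times/J\simeq B^\times$. Now apply
Lemma~\ref{lem:strict}.
\end{proof}

Our test objects are the first order log thickenings of Ogus
\cite[\S IV.2.1]{Ogus}.

\begin{definition}
A \emph{thickening} is a map $(R,P)\to(S,Q)$ of discrete log algebras
such that $S=R/J$ with $J^2=0$, the group $1+J$ acts freely on $P$, and
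$Q=P/(1+J)$. A discrete log algebra is \emph{strongly formally
log-smooth} if each map from it to the target of a thickening lifts to
the source. It is \emph{strongly formally log-\'etale} if moreover the
lift is unique.
\end{definition}

The thickenings with integral monoids are the strict square zero
extensions used in \cite[Definitions 5.1 and 6.1]{SSV}. Testing only
against these gives the \emph{formally log-smooth} and \emph{formally
log-\'etale} algebras of that paper. They are called \emph{log-smooth}
and \emph{log-\'etale} when the map of rings is finitely presented.

\begin{proposition}\label{prop:lifting}
Let $(B,N)$ be a log algebra.
\begin{enumerate}[(i)]
\item If $H_0(B,N)$ is projective and $H_1(B,N)=0$, then $\pi_0(B,N)$ is
strongly formally log-smooth. If also $H_0(B,N)=0$, it is strongly
formally log-\'etale.
\item If $(B,N)$ is discrete, both converses hold. If $N$ is also
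integral, they hold with the word ``strongly'' omitted.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\IL=\IL_{(B,N)/(A,M)}$. For a $\pi_0B$-module $J$ there is an
exact sequence
\[
0\to\Ext^1(H_0,J)\to\Ext^1_B(\IL,J)\to\Hom(H_1,J)\to\Ext^2(H_0,J).
\]
Taking first $J$ injective and then $J$ arbitrary, we see that
$\Ext^1_B(\IL,J)$ vanishes for all $J$ if and only if $H_1=0$ and $H_0$
is projective.

(i) Fix a thickening $(R,P)\to(S,Q)$ with ideal $J$ and a map
$(B,N)\to(S,Q)$. Model $(B,N)$ by a cell complex over $(A,M)$, so that
each $(B_s,N_s)$ is a free pre-log algebra over $(A_s,M_s)$. The set
$T^s$ of lifts of $(B_s,N_s)\to(S,Q)$ to $(R,P)$ under $(A_s,M_s)$ is
then non-empty. Because $1+J$ acts freely, two lifts $g,h$ satisfy
\[
h=g+D,\qquad h^\flat=(1+\delta)g^\flat
\]
for a unique log derivation $(D,\delta)$ with values in $J$. Thus
$T^\bullet$ is a torsor under the cosimplicial abelian group
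$\Hom(\Omega^1_{(B_\bullet,N_\bullet)/(A_\bullet,M_\bullet)},J)$, whose
cohomology is $\Ext^*_B(\IL,J)$.

For $g\in T^0$, the difference $d^0g-d^1g$ is a cocycle and hence a
coboundary. We can therefore modify $g$ so that $d^0g=d^1g$. The
elements with this property are the lifts of $\pi_0(B,N)\to(S,Q)$, and
they form a torsor under $\Hom(H_0,J)$.

(ii) Let $J$ be discrete and let $\eta\colon\IL\to J[1]$ be a map. By
Lemma~\ref{lem:extension}, $(B^\eta,N^\eta)\to(B,N)$ is a thickening. A
lift of the identity of $(B,N)$ is a homotopy from $\eta$ to zero. Hence
$\Ext^1_B(\IL,J)=0$. For $\eta=0$ the lifts correspond to elements of
$\Hom(H_0,J)$, so uniqueness of lifts gives $H_0=0$.

It remains to see that $N^\eta$ is integral if $N$ is. Suppose that
$pq=p'q$ in $N^\eta$. Then $p$ and $p'$ have the same image in $N$, so
$p'=(1+j)p$ for some $j\in J$. The unit $1+j$ fixes $pq$, and freeness
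forces $j=0$.
\end{proof}

\section{Derived formally log-\'etale and log-smooth maps}
We now remove the higher homology of the log cotangent complex by a
tower of square zero extensions. This adapts the method by which Lurie
improves approximate charts \cite[Chapter 18]{SAG}. It will be important
that the starting point need not be discrete.

\begin{proposition}\label{prop:tower}
Let $(C,O)$ be a log algebra such that $\Omega=H_0(C,O)$ is projective
and $H_1(C,O)=0$. Then there is a strict map of log algebras
$(B,N)\to(C,O)$ that is an isomorphism on truncations and satisfies
$\bL(B,N)\simeq\Omega$.
\end{proposition}
\begin{proof}
Put $C_0=\pi_0C$ and $(B_1,N_1)=(C,O)$; subscripts now index a tower.
Suppose that $(B_n,N_n)$ has been constructed, with the same truncation
and with $H_i(B_n,N_n)=0$ for $1\le i\le n$. Let $J=H_{n+1}(B_n,N_n)$.
The cofiber sequence
\begin{equation}\label{eq:split}
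J[n+1]\longrightarrow\tau_{\le n+1}\bL(B_n,N_n)\longrightarrow\Omega
\end{equation}
splits because $\Omega$ is projective. So there is a map
$\eta\colon\IL_{(B_n,N_n)/(A,M)}\to J[n+1]$ inducing the identity on
$H_{n+1}$. Define $(B_{n+1},N_{n+1})=(B_n^\eta,N_n^\eta)$. Its
projection is strict with fibers $J[n]$, so the truncation is unchanged.
Transitivity gives a cofiber sequence
\begin{equation}\label{eq:step}
\bL(B_{n+1},N_{n+1})\longrightarrow\bL(B_n,N_n)\longrightarrow
K=C_0\otimes_{B_n}\IL_{B_n/B_{n+1}}.
\end{equation}

By Proposition~\ref{prop:lurie}(i), $K$ agrees with
$C_0\otimes_{B_{n+1}}J[n+1]$ in degrees at most $n+2$. The cofiber of
$B_{n+1}\to C_0$ is $2$-connective, so $J\to C_0\otimes_{B_{n+1}}J$ is
bijective on $\pi_0$ and surjective on $\pi_1$. Therefore
\[
\pi_iK=0\ \ (i\le n),\qquad\pi_{n+1}K\cong J,\qquad\pi_{n+2}K=0.
\]
By construction $\eta$ is a derivation relative to $(B_{n+1},N_{n+1})$,
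so it factors through a map $K\to J[n+1]$. Precomposing with the
Hurewicz map recovers the equivalence
$\cofib(B_{n+1}\to B_n)\simeq J[n+1]$. Hence $K\to J[n+1]$ is bijective
on $\pi_{n+1}$, and so is the second map of \eqref{eq:step}. The long
exact sequence now gives $H_i(B_{n+1},N_{n+1})=0$ for $1\le i\le n+1$.

Let $(B,N)$ be the limit of the tower. It is a log algebra, and the maps
from $B$, $B^\times$ and $N$ to their $n$-th stages have
$(n-1)$-connected fibers. In particular its truncation is that of
$(C,O)$. The map $N/B^\times\to N_n/B_n^\times\simeq O/C^\times$ is
arbitrarily highly connected, so $(B,N)$ maps strictly to each stage by
Lemma~\ref{lem:strict}. Finally, $\IL_{B_n/B}$ is $(n+1)$-connective.
Thus $H_i(B,N)\cong H_i(B_n,N_n)$ for $i<n$, and
$\bL(B,N)\simeq\Omega$.
\end{proof}

\begin{theorem}\label{thm:formal}
A discrete log algebra is the truncation of a derived formally
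log-smooth algebra if and only if it is strongly formally log-smooth.
The same holds with log-\'etale in place of log-smooth.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{prop:lifting}(i). For sufficiency,
Proposition~\ref{prop:lifting}(ii) allows us to apply
Proposition~\ref{prop:tower} to the given algebra.
\end{proof}

\section{Derived log-\'etale and log-smooth maps}
The algebra constructed in Theorem~\ref{thm:formal} need not be
homotopically finitely presented. To achieve this we first replace the
monoid by a non-discrete one.

\begin{definition}
A discrete log algebra is \emph{finitely presented} if it is obtained
from $\pi_0(A,M)$ in finitely many steps of the following form. Adjoin a
free generator to the ring or to the monoid, or identify two elements of
the ring or of the monoid, and then take the ordinary logification.
\end{definition}

Here the operations are performed in pre-log rings; for instance,
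adjoining a monoid generator replaces $(R,P)$ by $(R[x],P\times\IN)$.
The condition holds if the maps of rings and of monoids are both
finitely presented, as in \cite[Theorem 5.6]{SSV}. It is weaker than
that, since it allows infinitely many new units.

\begin{theorem}\label{thm:main}
Let $(A,M)$ be a log simplicial ring and $(B_0,N_0)$ a finitely
presented discrete log algebra. The following are equivalent.
\begin{enumerate}[(i)]
\item $(B_0,N_0)$ is strongly formally log-smooth.
\item $(B_0,N_0)$ is the truncation of a derived log-smooth algebra.
\item $(B_0,N_0)$ is the truncation of a derived log-smooth algebra
$(B,N)$ such that $\IL_{B/A}$ is perfect of Tor-amplitude in $[0,2]$.
\end{enumerate}
If $N_0$ is integral, they hold if and only if $(B_0,N_0)$ is
log-smooth. All of this remains true with log-\'etale in place of
log-smooth.
\end{theorem}
\begin{proof}
Clearly (iii) implies (ii). Proposition~\ref{prop:lifting} shows that
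(ii) implies (i), and it gives the assertion about integral monoids.
Assume (i). Then $\Omega=H_0(B_0,N_0)$ is projective, it is zero in the
\'etale case, and $H_1(B_0,N_0)=0$.

\emph{Step 1.} Follow a finite presentation of $(B_0,N_0)$, starting
from $(A,M)$. Attach a $0$-cell for each generator and a $1$-cell for
each relation, and logify after each step. This gives a log algebra
$(C',O')$ with truncation $(B_0,N_0)$. Logification changes neither the
ring nor the log cotangent complex. So by \eqref{eq:cell}, both
$\IL_{C'/A}$ and $\IL_{(C',O')/(A,M)}$ are perfect of Tor-amplitude in
$[0,1]$. In particular, $\bL(C',O')$ is represented by a map of finitely
generated projective $B_0$-modules. Its cokernel $\Omega$ is projective,
so its kernel $H_1(C',O')$ is finitely generated.

\emph{Step 2.} Let $(C'',O'')$ be obtained from $(C',O')$ by
Construction~\ref{con:kill} with $d=2$. Continuing with $d=3,4,\dots$
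yields a pre-log algebra equivalent to $(B_0,N_0)$. Hence
$\IL_{(B_0,N_0)/(C'',O'')}$ is $3$-connective, and
\[
H_1(C'',O'')\cong H_1(B_0,N_0)=0.
\]
Now $(C'',O'')$ is the filtered colimit of the algebras $(C_S,O_S)$
obtained from $(C',O')$ by attaching a finite subset $S$ of the
$2$-cells. They all have truncation $(B_0,N_0)$, and the maps
$H_1(C',O')\to H_1(C_S,O_S)$ are surjective by \eqref{eq:cell}. Since
their source is finitely generated and dies in the colimit,
$H_1(C_S,O_S)=0$ for some $S$.

Let $(C,O)$ be the logification of this $(C_S,O_S)$. Its truncation is
still $(B_0,N_0)$, and both $\IL_{C/A}$ and $\IL_{(C,O)/(A,M)}$ are
perfect of Tor-amplitude in $[0,2]$. As $H_0(C,O)=\Omega$ is projective
and $H_1(C,O)=0$, we have
\[
\bL(C,O)\simeq\Omega\oplus E[2]
\]
with $E$ a finitely generated projective $B_0$-module.

\emph{Step 3.} Proposition~\ref{prop:tower} provides a strict map
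$(B,N)\to(C,O)$ that is an isomorphism on truncations, with
$\bL(B,N)\simeq\Omega$. By strictness,
\[
B_0\otimes_C\IL_{C/B}\simeq
\cofib\bigl(\bL(B,N)\to\bL(C,O)\bigr)\simeq E[2].
\]
Transitivity for the rings $A\to B\to C$ therefore gives a cofiber
sequence
\[
E[1]\longrightarrow B_0\otimes_B\IL_{B/A}\longrightarrow
B_0\otimes_C\IL_{C/A}.
\]
So $\IL_{B/A}$ is perfect of Tor-amplitude in $[0,2]$. Since $B_0$ is
finitely presented over $\pi_0A$, Proposition~\ref{prop:lurie}(ii) shows
that $A\to B$ is homotopically finitely presented. Thus $(B,N)$ is
derived log-smooth, and it is derived log-\'etale if $\Omega=0$.
\end{proof}

\begin{remark}\label{rem:kato}
The theorem applies to every map of fine log rings that is smooth or
\'etale in Kato's sense. A fine chart of the map shows that it is
finitely presented. By \cite[Theorem 3.5]{Kato}, the ring $B_0$ is,
\'etale locally, \'etale over $\pi_0(\pi_0A\otimes_{\IZ[P]}\IZ[Q])$ for
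a chart $P\to Q$ such that $B_0\otimes\cofib(P^\gp\to Q^\gp)$ is
projective, respectively zero. The derived tensor product has the base
change of $\cofib(P^\gp\to Q^\gp)$ as its log cotangent complex. So the
conditions on $H_0$ and $H_1$ in Proposition~\ref{prop:lifting} hold for
$(B_0,N_0)$ \'etale locally, and hence globally.
\end{remark}

The next three examples show that Theorem~\ref{thm:main} is sharp.

\begin{example}
The amplitude cannot be lowered to $[0,1]$. Let $Q\subset\IZ^2$ be
generated by $(1,0)$, $(1,1)$, $(1,2)$ and $(1,3)$, so that $k[Q]$ is
the cone over the twisted cubic. Let $(B,N)$ be derived log-smooth over
$(k,k^\times)$ with truncation $(k[Q],Q^a)$. On the open torus the log
structure is trivial, so the perfect complex $\IL_{B/k}$ has Euler
characteristic $2$ there, and hence everywhere. At the vertex, $k[Q]$
has four minimal generators and three minimal relations. Since
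$\IL_{k[Q]/B}$ is $2$-connective,
\[
\dim\pi_0(k\otimes_B\IL_{B/k})=4,\qquad
\dim\pi_1(k\otimes_B\IL_{B/k})\ge3.
\]
Amplitude in $[0,1]$ would give Euler characteristic at most $1$.

The submonoid $P\cong\IN^2$ generated by $(1,0)$ and $(1,1)$ has
$P^\gp=Q^\gp$. So $(k[Q],Q^a)$ is log-\'etale over $(k[P],P^a)$, and
since $k[P]$ is smooth the bound is optimal in the \'etale case too.
\end{example}

\begin{example}
Finite presentation of the ring alone does not suffice. Let $Q$ be the
free monoid on $t,m_1,m_2,\dots$, and let $P\subset Q$ be generated by
all $m_i$ and $tm_i$. Take $(A,M)=(k,k^\times\times P)$, with
$P\setminus\{1\}$ mapping to zero. As $P^\gp=Q^\gp$, the logification of
$(k\otimes_{k[P]}k[Q],Q)$ is derived formally log-\'etale. Its
truncation $(k[t],k^\times\times Q)$ is therefore an integral
log-\'etale algebra.

Suppose it is the truncation of a derived log-smooth algebra $(B,N)$.
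Then $\IL_{(B,N)/(A,M)}\simeq0$, so the complex $\cofib(\psi)$ in
\eqref{eq:rognes} is perfect. Base change along $B\to k$, $t\mapsto0$.
The complex $K=k\otimes_{\IZ[N]}\IL_{\IZ[N]/\IZ[M]}$ is graded by $Q$.
The formula for $\psi$ shows that it vanishes on the sum $K_+$ of the
components of degree different from $1\in Q$. Hence $K_+[1]$ is a
summand of $k\otimes_B\cofib(\psi)$, and $\pi_1K_+$ is finite
dimensional.

On the other hand, $\pi_1K$ surjects onto
$\pi_1(k\otimes_{k[Q]}\IL_{k[Q]/k[P]})$, compatibly with the gradings.
The latter contains the classes of the relations $T[m_i]-[tm_i]$ of the
presentation $k[P][T]\to k[Q]$. They have degrees $tm_i$, and they are
linearly independent because the $tm_i$ are irreducible in $P$. This is
a contradiction.
\end{example}

\begin{example}
For non-integral monoids the stronger lifting property is needed. Let
$B_0=k[\varepsilon]/\varepsilon^2$ and $N_0=B_0^\times\times\{1,e\}$,
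where $e^2=e$ and $\alpha(e)=0$. This finitely presented algebra over
$(k,k^\times)$ has no map to a non-zero integral log ring, so it is
log-\'etale in the sense of \cite{SSV}. But its identity does not lift
to the evident thickening with ring $k[\varepsilon]/\varepsilon^3$.
\end{example}

\section{Derived log schemes and stacks}
Put $Y=\Spec(A,M)$ and $Y_0=\Spec\pi_0(A,M)$. We call a log scheme $X_0$
over $Y_0$ \emph{log-smooth}, or \emph{log-\'etale}, if it has a strict
\'etale cover by spectra of finitely presented integral log algebras
with that property. If $\pi_0(A,M)$ is fine, Remark~\ref{rem:kato} shows
that this includes Kato's smooth and \'etale fine log schemes over
$Y_0$. The sheaf $\Omega=\Omega^1_{X_0/Y_0}$ of log differentials is
locally free of finite rank.

\subsection{Derived log schemes}
A \emph{derived log scheme} over $Y$ is a derived scheme over $\Spec A$,
with an \'etale sheaf of log structures under $M$, that is \'etale
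locally associated with a log algebra; compare \cite{BLPO,Zha}.
Equivalences of sheaves are tested on stalks.

The complex $\IL_{X/Y}$ is defined by sheafification. On a chart it is
the quasi-coherent complex given by the log cotangent complex of the log
algebra, since the latter is compatible with filtered colimits, \'etale
localization and logification. We call $X$ derived formally log-smooth,
or log-\'etale, if its charts are.

The logification of a discrete pre-log ring with integral monoid is
discrete, because subgroups act freely on an integral monoid. So $X_0$
is itself a derived log scheme.

\begin{theorem}\label{thm:schemes}
\begin{enumerate}[(i)]
\item Every log-\'etale log scheme over $Y_0$ is the truncation of a
derived formally log-\'etale derived log scheme over $Y$.
\item Let $X_0$ be log-smooth over $Y_0$, and assume that $H^i(X_0,J)=0$
for all quasi-coherent sheaves $J$ and all $i\ge3$. Then $X_0$ is the
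truncation of a derived formally log-smooth derived log scheme over $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
We carry out the proof of Proposition~\ref{prop:tower} with sheaves,
starting from $X_1=X_0$. The obstruction to splitting \eqref{eq:split}
at stage $n\ge1$ lies in
\[
\Ext^{n+2}(\Omega,J)=H^{n+2}(X_0,\Omega^\vee\otimes J),
\]
which vanishes in both cases. A splitting gives a derivation of sheaves,
and we let $X_{n+1}$ be the resulting square zero extension.

On an affine chart of $X_n$, this derivation comes from one of the log
algebra. The sheaves associated with the extension of the log algebra
map to those of $X_{n+1}$. This map is an equivalence on structure
sheaves. Since both extensions are strict, Lemma~\ref{lem:strict},
applied to stalks, shows that it is an equivalence on log structures.

Thus over each affine chart of $X_0$ our tower is a tower as in
Proposition~\ref{prop:tower}. On sections over any affine, the $n$-th
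step has fibers $\Gamma(J)[n]$, both for rings and for monoids, because
$J$ is quasi-coherent. So the limit of the sheaves is approximated by
$X_n$ in a range growing with $n$. The same is true for the sheaves
associated with the limit of the log algebras, and hence the two agree.
The limit is the required derived log scheme.
\end{proof}

\subsection{Derived log stacks}
In the \'etale case we can also impose homotopical finite presentation
globally, provided we allow stacks. By an \emph{affine} we mean an
object of the opposite category of log algebras, or the strict \'etale
stack associated with it.\footnote{Passing to the associated stack is
necessary, in spite of \cite[Proposition 7.13]{SSV}. The prestack
$(B,N)\mapsto N$ is representable, but it fails descent for the cover of
$(k\times k,(k\times k)^\times\times\IN)$ by its two points, where the
generator of $\IN$ maps to zero.} The truncation $t_0F$ of a stack $F$
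is the classical strict \'etale sheaf associated with its restriction to
discrete affines.

The following construction is modelled on the classical fact that
\'etale sheaves are algebraic spaces.

\begin{theorem}\label{thm:stack}
Let $X_0$ be a log-\'etale log scheme over $Y_0$. There are a derived
log stack $F$ over $Y$ with $t_0F\cong X_0$ and maps $U_i\to F$ with the
following properties.
\begin{enumerate}[(i)]
\item The $U_i$ are affine and derived log-\'etale over $Y$, and
$\coprod U_i\to F$ is an epimorphism.
\item Each map $U_i\times_FU_j\to U_i\times_YU_j$ is a monomorphism. Its
source is covered by affines that are derived log-\'etale over $U_i$ and
over $U_j$.
\end{enumerate}
\end{theorem}

Thus $F$ is $1$-geometric with a derived log-\'etale atlas, when the
conditions of \cite[Definition 7.15]{SSV} are read strict \'etale
locally.

\begin{proof}
Let $\cE$ be the $\infty$-category of derived log-\'etale affines over
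$Y$ with finitely presented truncation. To make it small, bound the
cardinalities of all homotopy sets by an infinite cardinal that bounds
those of $(A,M)$; the proof of Theorem~\ref{thm:main} respects this
bound. The category $\cE$ is closed under finite limits and strict
\'etale localization. All its morphisms are derived log-\'etale, by
transitivity and Proposition~\ref{prop:lurie}(ii).

For an affine $T$, put
\[
F'(T)=\colim_{T\to U,\ U\in\cE}\Hom_{Y_0}(t_0U,X_0).
\]
This is a filtered colimit of sets. Let $F$ be the associated sheaf of
sets, and let the $U_i$ run through all objects $U$ of $\cE$ equipped
with a map $t_0U\to X_0$. Then (i) is clear. The map in (ii) is a
monomorphism because $F$ is a sheaf of sets on affines over $Y$. Given
$T\to U_i\times_FU_j$, the two resulting sections of $F'$ agree locally
on $T$. So locally $T\to U_i\times_YU_j$ factors through an object of
$\cE$ on which they agree. This proves (ii).

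For discrete $T$, each map $T\to U$ factors through $t_0U$. We obtain a
natural map $F'(T)\to X_0(T)$, and it remains to show that it is locally
bijective. We will use the following observation. If $V$ is a finitely
presented discrete affine, a morphism of log schemes $T\to V$ over $Y_0$
is \'etale locally induced by a map of log algebras, and this map is
locally unique. Indeed, a stalk of $T$ is the filtered colimit of the
log rings of its affine \'etale neighborhoods.

A section of $X_0(T)$ therefore factors locally through a finitely
presented log-\'etale chart $V\to X_0$. By Theorem~\ref{thm:main},
$V=t_0U$ for some $U\in\cE$. This proves local surjectivity.

Now consider two elements of $F'(T)$ with the same image. They are
represented by maps $s,s'\colon t_0U\to X_0$ for a single $T\to U$. Fix
a geometric point of $T$ and lift its image in $X_0$ to a chart $V$.
After passing to strict \'etale neighborhoods in $U$ and $T$, we may
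lift $s$ and $s'$ to maps of affines $t_0U\to V$ that respect the chosen
points. Since $V\to X_0$ is strict \'etale, these lifts agree on $T$
after further shrinking.

Their ordinary equalizer $V'\to t_0U$ is a base change of the diagonal
of $V$. So it is finitely presented and strongly formally log-\'etale.
Theorem~\ref{thm:main}, applied over the base $U$, gives $U'\to U$ in
$\cE$ with $t_0U'=V'$. The map $T\to U$ factors through $V'\to U'$, and
$s,s'$ agree on $t_0U'$. This proves local injectivity.
\end{proof}

\begin{remark}
We do not know whether the stack $F$ can always be replaced by a derived
log scheme. Nor do we know whether homotopical finite presentation can
be achieved in Theorem~\ref{thm:schemes}(ii).
\end{remark}

\section{An example}
We show that the cohomological bound in Theorem~\ref{thm:schemes}(ii) is
optimal. Suppose that $X_0$ is the truncation of a derived formally
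log-smooth derived log scheme $X$. Then $\IL_{X/Y}$ restricts to
$\Omega$ on $X_0$. Its map to $\IL_{X_0/Y}$ is therefore a section of
the truncation map $\IL_{X_0/Y}\to\Omega$.

\begin{theorem}\label{thm:example}
Let $k$ be algebraically closed, and let $Y$ be the log point
$\Spec(k,k^\times\times\IN^2)$. There is a quasi-projective, fine and
saturated log scheme $X_0$ of coherent cohomological dimension $3$,
log-smooth over $Y$ in Kato's sense, such that $\IL_{X_0/Y}\to\Omega$
has no section. In particular, $X_0$ is not the truncation of a derived
formally log-smooth derived log scheme over $Y$.
\end{theorem}

\begin{construction}
Let $(E,o)$ be an elliptic curve. Choose an affine neighborhood $C$ of
$o$ and an \'etale function $C\to\mathbb A^1$ vanishing only at $o$. Put
$R=\cO(C\times C)$, and let $y,z\in R$ be the two copies of this
function, so that $R/(y,z)=k$. Put $W=E\times E\times\mathbb P^1$ and
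consider the line bundle
\[
\cL=\mathcal P\boxtimes\mathcal P\boxtimes\cO(-2)
\quad\text{on }\Spec R\times W,
\]
where $\mathcal P$ is the Poincar\'e bundle on $C\times E$. The derived
direct image of $\mathcal P$ on $C$ is $k(o)[-1]$, by \cite[\S13]{Mum}.
The K\"unneth and projection formulas then give
\begin{equation}\label{eq:cohomology}
H^i(\Spec R\times W,\cL\otimes_RK)\cong\pi_{3-i}(k\otimes_RK),
\end{equation}
naturally in the complex $K$ of $R$-modules. Write $\cL_0$ for the
restriction of $\cL$ to $\{(o,o)\}\times W$.

Give $R[x]$ the log structure with chart $\IN^3=\langle x,y,z\rangle$,
and map the generators of $\IN^2$ to $xy$ and $xz$. Let $Z$ be the
derived log scheme over $Y$ with ring $D=k\otimes_{k[\IN^2]}R[x]$ and
chart $\IN^3$. Its truncation $Z_0$ is log-smooth over $Y$, because
$R[x]$ is \'etale over $k[\IN^3]$ and $\IZ^2\to\IZ^3$ is split
injective.

As a complex of $R$-modules, $D$ is the Koszul complex of $xy,xz$. Grade
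it by giving $x$ and the two Koszul generators weight one. The part of
weight $0$ is $R$. The part $D^{(1)}$ of weight $1$ is
$(y,z)\colon R^2\to R$, and each higher part is a resolution of $k$. So
the only homotopy groups of $D$ are
\[
D_0=\pi_0D=R\oplus kx\oplus kx^2\oplus\cdots
\qquad\text{and}\qquad\pi_1D\cong R=D_0/(x).
\]
Let $\partial\colon D_0\to\cofib(D\to D_0)\simeq R[2]$ be the canonical
map.

Using \eqref{eq:cohomology}, choose a non-zero class
\[
c\in\Tor_2^R(k,kx)\subset\Tor_2^R(k,D_0)=H^1(Z_0\times W,\cL).
\]
Let $X_0\to Z_0\times W$ be the torsor under the additive group of $\cL$
with class $c$, with the log structure pulled back from $Z_0$.
\end{construction}

\begin{lemma}\label{lem:class}
The composite $D_0\xrightarrow{\partial}R[2]\to k[2]$ sends $c$ to a
non-zero element of $H^3(W,\cL_0)$.
\end{lemma}
\begin{proof}
In weight one we have a cofiber sequence $D^{(1)}\to kx\to R[2]$. Since
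$\pi_2(k\otimes_RD^{(1)})=0$, the map
$\Tor_2^R(k,kx)\to\pi_0(k\otimes_RR)$ is injective. The map
$\pi_0(k\otimes_RR)\to\pi_0(k\otimes_Rk)$ is bijective. Now apply
\eqref{eq:cohomology}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The map $X_0\to Z_0$ is strict and smooth, so $X_0$ is fine, saturated
and log-smooth over $Y$. It is affine and of finite type over the
projective threefold $W$. Hence it is quasi-projective of cohomological
dimension at most $3$. Equality will follow from
Theorem~\ref{thm:schemes}(ii) once we show that there is no section.

The class $c$ vanishes over the origin $x=y=z=0$ of $Z_0$. So the fiber
of $X_0$ there is the total space of $\cL_0$. Let $s\colon W\to X_0$ be
its zero section. The forms $dx=x\,d\log x$, $dy$ and $dz$ vanish in
$s^*\Omega$. Hence the map from ordinary differentials to log
differentials induces a map
\[
\Omega^1_W\oplus\cL_0^\vee\cong s^*\Omega^1_{X_0/Z_0}
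\longrightarrow s^*\Omega.
\]
Its second component splits the projection
$s^*\Omega\to s^*\Omega^1_{X_0/Z_0\times W}=\cL_0^\vee$.

The maps $X_0\to Z_0\times W\to Z\times W$ are strict. Restricting their
transitivity sequence along $s$ gives
\begin{equation}\label{eq:torsor}
\cO_W\otimes_k(k\otimes_{D_0}\IL_{D_0/D})\longrightarrow
s^*\IL_{X_0/Z\times W}\longrightarrow\cL_0^\vee.
\end{equation}
If $\IL_{X_0/Y}\to\Omega$ had a section, the composite
\[
\cL_0^\vee\longrightarrow s^*\Omega\longrightarrow s^*\IL_{X_0/Y}
\longrightarrow s^*\IL_{X_0/Z\times W}
\]
would split \eqref{eq:torsor}. So it suffices to show that the boundary
map of \eqref{eq:torsor} is non-zero.

The bundle $\cL$ is defined on $Z\times W$. Its classifying stack $B\cL$
has cotangent complex $\cL^\vee[-1]$ over $Z\times W$, and $X_0$ is the
pullback of the universal torsor along $c\colon Z_0\times W\to B\cL$. Up
to sign, the boundary map is therefore the restriction of the
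differential of $c$. That differential is the image of $c$ under the map
\[
H^1(Z_0\times W,\cL)\longrightarrow
H^1(Z_0\times W,\cL\otimes_{D_0}\IL_{D_0/D})
\]
induced by the universal $D$-linear derivation
$d\colon D_0\to\IL_{D_0/D}$.

By Proposition~\ref{prop:lurie}(i), the Hurewicz map identifies
$\tau_{\le2}\IL_{D_0/D}$ with $R[2]$. Under this identification, the
composite of $d$ with the truncation is $\partial$. Compose the boundary
map of \eqref{eq:torsor} with the map to $\cO_W[3]$ induced by
$\IL_{D_0/D}\to R[2]\to k[2]$. We obtain, up to sign, the element of
\[
\Hom(\cL_0^\vee,\cO_W[3])=H^3(W,\cL_0)
\]
considered in Lemma~\ref{lem:class}. It is non-zero, so
\eqref{eq:torsor} does not split.
\end{proof}

\end{document}
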